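\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}

\begin{document}

\title[The $h$-principle for broken Lefschetz fibrations]{A short proof of the $h$-principle for broken Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Williams showed that homotopic broken Lefschetz fibrations of a 4-manifold are related by Lekili's moves. This paper gives a short proof that works for every target surface and uses neither orientations nor base diagrams. The definite critical points of a homotopy are confined to small balls, and each ball is cleared by adding $e^{nz}$ to the map in suitable coordinates.
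\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Broken Lefschetz fibrations were introduced in \cite{ADK} to describe near-symplectic 4-manifolds, and they were soon found on every closed oriented 4-manifold \cite{B,L}. Invariants that take a fibration as input, such as those of \cite{P}, make it important to know how two fibrations are related. Lekili \cite{L} listed a set of moves and showed that they account for any generic homotopy without definite folds. The hard step is to find such a homotopy between two homotopic fibrations. Williams \cite{W} did this first. He replaces definite swallowtails by long sequences of moves, cuts the definite locus into disks, and removes the disks, checking each step on base diagrams. Gay and Kirby \cite{GK} gave a second proof by two-parameter Cerf theory, using the butterfly and the elliptic umbilic. They also treat higher dimensions and connected fibers, which are not considered here. For a single map to the sphere, as opposed to a homotopy, definite folds were eliminated by Saeki \cite{S1,S2}.

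This paper gives a third proof. It does not use the elimination results of those papers, and it never distinguishes among the kinds of definite critical point. Apart from transversality, it quotes only the local models for generic maps and homotopies, and the wrinkling move. The one new computation says that adding $\lambda e^{nz}$ to a map $\C^2\to\C$ in suitable position creates no definite critical points, while for large $\lambda$ it destroys all critical points in a given ball.

Several ingredients are borrowed. Cutting the definite locus into small pieces is part of Williams's strategy. The plan of solving a problem along a skeleton, and then filling the holes with the help of a flexible region joined to them by arcs, comes from Eliashberg's work on overtwisted contact structures \cite{E}; see also \cite{BEM}. Using an exponential to make second derivatives dominate first derivatives is the usual convexification trick of analysis. Making an indefinite Hessian traceless is the local step in Calabi's theorem on harmonic 1-forms \cite{C}. Lemma \ref{reservoir} is a smooth relative of the classical path lifting property of light open maps \cite{Wh}.

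\section{A calculus of indefinite maps}\label{calc}

Throughout, $M$ is a closed connected 4-manifold, $N$ is a closed connected surface with a Riemannian metric, and $I=[0,1]$. Maps are smooth. Manifolds with boundary are treated in Section \ref{boundary}.

\subsection{Critical points and moves}

Consider the local models
\begin{equation}\label{models}
(s,x,y_1,y_2)\mapsto\bigl(s,\ h_t(s,x)\pm y_1^2\pm y_2^2\bigr),
\end{equation}
where $t$ is the homotopy parameter and $h_t$ is one of
\[
x^2,\qquad x^3+sx,\qquad x^3+(s^2-t)x,\qquad x^3+(t-s^2)x,\qquad x^4+tx^2+sx.
\]
When the two signs in (\ref{models}) are opposite, these are the \emph{indefinite fold}, the \emph{indefinite cusp}, and the \emph{birth}, \emph{merge} and \emph{flip} moves. A fold with two minus signs is again an indefinite fold after a change of coordinates. The remaining models are called \emph{definite}.

A \emph{broken Lefschetz fibration} is a map $M\to N$ whose critical points are indefinite folds and Lefschetz points $(z,w)\mapsto zw$. As in \cite{L,W}, an \emph{isotopy} is a homotopy during which each critical point keeps its local model; critical values may cross one another. The following standard facts will be used.

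\begin{enumerate}
\item[(F1)] Stable maps $M\to N$ are dense. The critical set of a stable map is a closed curve of folds and cusps, and it meets each fiber in a finite set. See \cite[Section 2]{BH}.
\item[(F2)] A homotopy between stable maps can be $C^\infty$-approximated, relative to its ends, by a \emph{deformation}. This is a homotopy in which each critical point has one of the models (\ref{models}), in $t$-dependent coordinates and up to reversing $t$, with the last three occurring at finitely many points. See \cite{Wa}, \cite[Theorem 4.4]{L} and \cite[Section 2]{BH}.
\item[(F3)] The \emph{wrinkle} move is a homotopy, supported near a Lefschetz point, that replaces it by a circle of indefinite folds with three indefinite cusps \cite[Section 3]{L}.
\end{enumerate}

The main theorem can now be stated.

\begin{thm}[Williams \cite{W}]\label{T}
Any two homotopic broken Lefschetz fibrations $M\to N$ are joined by a homotopy consisting of finitely many births, merges, flips, wrinkles, their inverses, and isotopies.
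\end{thm}

The list in \cite{W} also allows the sink move, which will not be needed.

\subsection{The definite locus}

Let $p$ be a critical point of $f$, and let $\xi$ be a nonzero covector at $f(p)$ with $\xi\circ df_p=0$. The quadratic form $H_\xi=\xi\circ d^2f_p$ on $\ker df_p$ does not depend on coordinates.

\begin{df}
The \emph{definite locus} $Z(f)$ is the set of critical points at which, for some such $\xi$, the form $H_\xi$ is nonnegative on a 3-dimensional subspace of $\ker df_p$. The map $f$ is \emph{indefinite} if $Z(f)$ is empty. Two indefinite maps are \emph{equivalent} if they are homotopic through indefinite maps.
\end{df}

Lying in $Z(f)$ is a closed condition on the 2-jet, so being indefinite on a compact set is $C^2$-open. A point of rank one lies outside $Z(f)$ exactly when $H_\xi$ takes both signs. In particular, the origin of a model (\ref{models}) lies in the definite locus exactly when the model is definite.

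\begin{thm}\label{T2}
Homotopic indefinite maps $M\to N$ are equivalent.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T}, assuming Theorem \ref{T2}]
Wrinkle all Lefschetz points of both fibrations, and make the results stable by small isotopies. These two maps are indefinite, so a homotopy of indefinite maps joins them. Approximate it by a deformation. By openness no definite model occurs, so the deformation consists of births, merges, flips, their inverses, and isotopies.
\end{proof}

\section{Proof of the main theorem}\label{pf}

Section \ref{local} shows that the definite locus of certain maps $\C^2\to\C$ can be removed, in a way that is unique up to equivalence. A chart in which a map has this form is called a cell. We then choose a homotopy $f_t$ whose definite locus lies in small balls, and enclose each ball in a cell. This assigns to every $f_t$ an equivalence class of indefinite maps, and the class turns out not to depend on $t$.

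\subsection{Removing the definite locus in a model}\label{local}

Call a map $g:\C^2\to\C$ \emph{standard} if, for some $R$, it equals the coordinate $w$ outside the half-infinite box
\[
E_R=\{(z,w):\ \Rp z\le R,\ |\Ip z|\le R,\ |w|\le R\}.
\]

\begin{prop}\label{model}
Let $g$ be standard with $Z(g)$ compact. Then some indefinite map agrees with $g$ outside a compact set. Any two such maps are joined by a compactly supported homotopy of indefinite maps.
\end{prop}

Write $W=\ker dz$, and let $\partial_wg$ be the real linear map $dg|_W$. Identify covectors on $\C$ with complex numbers by $\xi\cdot\zeta=\Rp(\bar\xi\zeta)$. Then $H_\xi=\xi\cdot d^2g$ is defined on all of $\C^2$, at every point and for every $\xi$.

\begin{df}
The map $g$ is \emph{prepared} at $p$ if the following hold there.
\begin{enumerate}
\item[(P1)] If $p$ is critical, with $\xi\cdot dg=0$ and $\xi\ne0$, then $\partial_wg\ne0$, and $H_\xi+\Rp(c\,dz^2)$ takes both signs on $\ker dg$ for every $c\in\C$.
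\item[(P2)] If $\partial_wg=0$, then $H_\xi$ takes both signs on $W$ for every $\xi\ne0$.
\end{enumerate}
\end{df}

\begin{lemma}\label{estimate}
Suppose $g$ is prepared on a compact set $A$. If $n$ is large enough, then $g+\lambda e^{nz}$ is indefinite on $A$ for all $\lambda\in\C$.
\end{lemma}

\begin{proof}
Otherwise there are $n_k\to\infty$, $\lambda_k\in\C$ and $p_k\in A\cap Z(g+\lambda_ke^{n_kz})$. Let $a_k$ and $c_k=n_ka_k$ be the first and second derivatives of $\lambda_ke^{n_kz}$ at $p_k$. At $p_k$ there are a unit covector $\xi_k$ and a 3-plane $K_k\subset\ker(dg+a_k\,dz)$ with
\[
\xi_k\cdot(dg+a_k\,dz)=0,\qquad G_k:=H_{\xi_k}+\xi_k\cdot c_k\,dz^2\ \ge 0\ \text{ on }K_k.
\]
The equation bounds $a_k$. Pass to a subsequence so that $p_k,\xi_k,a_k,K_k$ converge to $p,\xi,a,K$.

Suppose $K\not\supset W$. Then $dz$ maps $K$ onto $\C$, so there are bounded vectors $v_k\in K_k$ with $\xi_k\cdot c_k\,dz(v_k)^2=-|c_k|$. Since $G_k(v_k)\ge0$, the $c_k$ are bounded. Hence $a=0$, and we may assume $c_k\to c$. In the limit $\xi\cdot dg_p=0$, and $H_\xi+\xi\cdot c\,dz^2\ge0$ on $K\subset\ker dg_p$. This contradicts (P1).

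Suppose $K\supset W$. Then $\partial_wg=0$ at $p$, so (P2) gives $u\in W$ with $H_\xi(u)<0$. Choose $v\in K\setminus W$, and vectors $u_k,v_k\in K_k$ converging to $u,v$. After subtracting from $u_k$ a real multiple of $v_k$ that tends to zero, we have $dz(u_k)=i\tau_k\,dz(v_k)$ with $\tau_k$ real and $\tau_k\to0$. The terms containing $c_k$ now cancel in the sum
\[
0\le G_k(u_k)+\tau_k^2G_k(v_k)=H_{\xi_k}(u_k)+\tau_k^2H_{\xi_k}(v_k).
\]
The right side tends to $H_\xi(u)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{prepare}
Let $g$ be standard and indefinite on $A=\{-1\le\Rp z\le b\}$, where $b\le\infty$. There is a compactly supported homotopy, along which the definite locus does not change, from $g$ to a map that is prepared on $A$. If two such maps agree for $\Rp z\le3$, their homotopies can be chosen to agree for $\Rp z\le2$.
\end{lemma}

\begin{proof}
Nothing is required at regular points with $\partial_wg\ne0$, so only a compact part of $A$ is involved. All changes are made near this part and away from $Z(g)$. By a small perturbation, we may assume that the critical set there is a curve $S$ of indefinite folds and cusps, that $\partial_wg\ne0$ along $S$, and that $S$ is not tangent to $W$ at a cusp. (The last two conditions exclude sets of jets of codimension 5 and 6.)

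\emph{Condition} (P1). Along $S$, the spaces $K=\ker dg$ form a bundle of rank 3 which $dz$ maps onto $\C$. Give $K$ an inner product for which $dz$ is an isometry on the orthogonal complement of the line $K\cap W$. Every form $\Rp(c\,dz^2)$ is then traceless on $K$. We will make $H_\xi$ traceless as well.

Let $\xi$ be a unit covector with $\xi\cdot dg=0$. Define $L:T\C^2|_S\to K$ by $\langle Lu,v\rangle=H_\xi(u,v)$ for $v\in K$. Differentiating $\xi\cdot dg=0$ along $S$ shows that $L(TS)=0$. The eigenvalues $\mu_j$ of $L|_K$ have both signs, so the function $\sigma\mapsto\sum\mu_je^{2\sigma\mu_j}$ has positive derivative and a unique zero. This zero $\sigma$ varies smoothly along $S$, and $\sigma L$ does not depend on the sign of $\xi$.

Choose a vector field, supported close to $S$, that vanishes on $S$ and has derivative $\sigma L$ along $S\cap A$. Precompose $g$ with its flow. At time one, $S$ and $K$ are unchanged, and the Hessian on $K$ has become $H'=H_\xi(e^{\sigma L}\,\cdot\,,e^{\sigma L}\,\cdot\,)$, which is traceless. The null space of $H'$ is zero at a fold and $TS$ at a cusp. It therefore does not contain $K\cap W$, whereas the null space of $\Rp(c\,dz^2)$ does. So $H'+\Rp(c\,dz^2)$ is traceless and nonzero, and it takes both signs.

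\emph{Condition} (P2). The zeros of $\partial_wg$ in $A$ are regular points of $g$. After a small perturbation near them, they are nondegenerate and finite in number. Take one of them as the origin, and let $q_0$ be the quadratic term of $g$ there. Then $\partial_wq_0$ is a linear isomorphism $\C^2\to\Hom_\R(W,\C)$.

There is a path of real quadratic maps $q_s:\C^2\to\C$ for which $\partial_wq_s$ remains an isomorphism and $q_1|_W=w^2$. Indeed, $\partial_wq$ is injective on $W$ unless $q|_W$ is a constant times the square of a real linear form. Such maps form a 3-dimensional cone in the 6-dimensional space of quadratic maps $W\to\C$, and its complement is connected. The terms of $q$ that are bilinear in $z$ and $w$ prescribe $\partial_wq$ on the $z$-plane arbitrarily, so they can be chosen along the path to keep $\partial_wq_s$ invertible.

Let $s(u)\in[0,1]$ be a function of $\log|u|$ that equals 1 near the origin, vanishes outside a tiny ball, and satisfies $|u|\,|ds|\le\epsilon$. Put $\tilde g(u)=g(u)+q_{s(u)}(u)-q_0(u)$. On that ball,
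\[
\partial_w\tilde g(u)=(\partial_wq_{s(u)})(u)+O(\epsilon|u|)+O(|u|^2).
\]
So for small $\epsilon$ the origin is still the only zero, and (P2) now holds there. The change is $C^1$-small, so the linear homotopy from $g$ to $\tilde g$ creates no critical points.

For the last assertion, carry out each step for the first map. Use the same perturbation, inner product or vector field for the second map on a slightly smaller half-space, and extend it by relative transversality or a partition of unity. The flows move points arbitrarily little when their supports are thin.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Translate $z$ so that $Z(g)$, and the set where the two given maps differ from $g$, lie in $\{\Rp z>3\}$. By Lemma \ref{prepare} we may assume the following. For existence, $g$ is prepared on $A=\{-1\le\Rp z\le1\}$. For uniqueness, the two maps $g_0,g_1$ are prepared on $A=\{\Rp z\ge-1\}$ and agree for $\Rp z\le2$.

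Fix $R$ that works for these maps. Choose a compactly supported function $\chi(z)$ that equals 1 near the rectangle $\{-1\le\Rp z\le R,\ |\Ip z|\le R\}$, and set
\[
Q(z)=\chi(z)e^{nz}.
\]
Let $h$ be $g$, $g_0$ or $g_1$. For large $n$ and all $\lambda\in[0,1]$:
\begin{enumerate}
\item outside $E_R$, the map $h+\lambda Q=w+\lambda Q(z)$ is a submersion;
\item on $E_R\cap\{\Rp z\le-1\}$ it is indefinite, since $Q\to0$ in $C^2$ there;
\item on $E_R\cap A$ it is indefinite, by Lemma \ref{estimate};
\item on $E_R\cap\{\Rp z\ge1\}$, the map $h+Q$ is a submersion, since $|Q'|\ge ne^n$.
\end{enumerate}
Statements (1) and (4) also hold for every convex combination $h$ of $g_0$ and $g_1$. Consequently $g+Q$ is indefinite, and the three linear homotopies
\[
g_0\ \leadsto\ g_0+Q\ \leadsto\ g_1+Q\ \leadsto\ g_1
\]
consist of indefinite maps.

It remains to make the supports compact in the $w$ direction. For $q\in\C$, let $\Theta_q$ be the time-one flow of the vector field $\psi(w)q$ on $\C$, where $\psi$ has compact support and equals 1 on a large disk. Replace each map $h+\lambda Q$ above by $\Theta_{\lambda Q(z)}\circ h$. If the disk is large enough, this changes nothing for $|w|\le R+1$. For $|w|>R$ the new map is $\Theta_{\lambda Q(z)}(w)$, a submersion, and outside a compact set it equals $h$.
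\end{proof}

\subsection{Cells}

\begin{df}
A \emph{cell} for $f:M\to N$ is an open set $U\subset M$, together with a diffeomorphism $U\cong\C^2$ and a factorization $f|_U=\pi\circ g$ in which $g$ is standard and $\pi:\C\to N$ is a local diffeomorphism.
\end{df}

Let $\mathcal U$ be a finite family of disjoint cells that covers $Z(f)$. Applying Proposition \ref{model} in each cell gives an indefinite map $M\to N$, and shows that its equivalence class is well defined. Denote this class by $[f,\mathcal U]$.

\begin{lemma}\label{nest}
Let $\mathcal U_1$ and $\mathcal U$ be two such families. If every cell of $\mathcal U_1$ lies in a cell of $\mathcal U$, then $[f,\mathcal U_1]=[f,\mathcal U]$.
\end{lemma}

\begin{proof}
Let $U_1\subset U$ be cells, with factorizations $\pi_1\circ g_1$ and $\pi\circ g$. Restricting $g$ to a plane $\{z_0\}\times\C\subset U_1$ on which $g_1=w$ gives a map $\iota:\C\to\C$ with $\pi\circ\iota=\pi_1$. The maps $\iota\circ g_1$ and $g|_{U_1}$ are lifts of $f$ through $\pi$ that agree on this plane, so they are equal. A compactly supported change of $g_1$ is therefore also a compactly supported change of $g$.
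\end{proof}

\begin{lemma}\label{cell}
Let $\Sigma\subset M$ be a closed 2-disk on which $f$ is an immersion, and let $B$ be a closed 4-ball disjoint from $\Sigma$. Let $\gamma$ be an arc from $\partial B$ to a point $q\in\Int\Sigma$, otherwise disjoint from both and not tangent to $\Sigma$. Suppose there is a continuous map $r:B\cup\gamma\to\Int\Sigma$ with $f\circ r=f$ and $r(q)=q$. Then every neighborhood of $B\cup\gamma\cup\Sigma$ contains a cell that contains $B\cup\gamma\cup\Int\Sigma$.
\end{lemma}

\begin{proof}
Choose a thin tube $D^2\times\Sigma$ around $\Sigma$ on which $f$ factors through the projection to $\Sigma$. Since $f|_\Sigma$ is a local diffeomorphism, this projection and $r$ extend to a lift $g$ of $f$, with values in $\Sigma$, on the union of the tube and a thin neighborhood of $B\cup\gamma$.

That union is the tube with a 4-ball attached along a small 3-disk in $\partial D^2\times\Int\Sigma$. It is therefore diffeomorphic to the tube, by a map that is the identity outside a small half-ball at the attaching disk. Let $U$ be its interior. Identify $\Int D^2$ and $\Int\Sigma$ with $\C$ so that the half-ball lies in some $E_R$. Then $g$ is standard, and we take $\pi=f|_{\Int\Sigma}$.
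\end{proof}

\subsection{Reservoirs}

The disks $\Sigma$ will come from a region of $M$ in which paths can be lifted. This is where the indefiniteness of the two given maps is used globally.

\begin{df}
A \emph{box} for $f$ is a subset $\Delta_j\times D^2\subset M$ on which $f$ is the projection to a closed disk $\Delta_j\subset N$. A \emph{reservoir} is an open set $V$ whose closure contains no critical point, together with a number $\delta>0$ and a nonempty finite family of disjoint boxes in $V$, with the following property. Given a smooth path $c:I\to N$ and a point of a box over $c(0)$, there is a smooth lift of $c$ in $V$ that starts at this point and ends in a box whose disk $\Delta_k$ contains the $\delta$-ball about $c(1)$.
\end{df}

\begin{lemma}\label{reservoir}
Let $f$ be stable and indefinite. Let $C\subset M$ be a compact set that contains the critical points and meets each fiber in a finite set. Then there is a finite union $X\subset M\setminus C$ of compact surfaces such that every neighborhood of $X$ contains a reservoir.
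\end{lemma}

\begin{proof}
Call a component of $f^{-1}(y)\setminus C$ a \emph{leaf}. Deleting finitely many points does not disconnect a surface, so each slice $\{y\}\times D^2$ of a box meets exactly one leaf.

We claim that finitely many boxes meet all the leaves. By compactness, it suffices to treat the leaves passing near a given point, and for a regular point one box will do. Near a critical point, $f$ has the form $(s,h(s,x)+y_1y_2)$. A regular point near the origin can be moved slightly within its fiber so that $(y_1,y_2)\ne0$. If $|y_1|\ge|y_2|$, follow the path $(s,x,\tau y_1,y_2/\tau)$ until the third coordinate is $\pm\epsilon$, and argue symmetrically in the other case. This path consists of regular points of one fiber, and it ends near one of the four regular points $(0,0,\pm\epsilon,0)$, $(0,0,0,\pm\epsilon)$. Boxes around these four points prove the claim.

Next we find finitely many disjoint disks $D_j\subset M\setminus C$, each embedded by $f$, whose interiors meet all the leaves. Treat the boxes one at a time. The union of $C$ and the disks already chosen is closed and meets each fiber in a finite set. So each point in the base of the box is interior to a small disk $\Delta$ for which some $\Delta\times\{e\}$ misses this union. Take finitely many of these that cover the base, and perturb their heights $e$ to be distinct.

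Each point of $\partial D_j$ is joined by an arc in its leaf to an interior point of some $D_k$. Since $f$ is a submersion along the arc, it can be carried to nearby fibers with its ends on $D_j$ and $D_k$. Doing so over a short interval of $\partial D_j$ sweeps out a strip in $M\setminus C$. Let $X$ be the union of the disks and finitely many strips that cover their boundaries.

Let $V$ be a small open neighborhood of $X$. By compactness there is $\delta>0$ such that every point $p\in\bigcup D_j$ is joined, by a path in its fiber within $V$, to a disk $D_k$ whose image contains the $\delta$-ball about $f(p)$. Thicken the $D_j$ to disjoint boxes in $V$. To lift $c$, alternate between such a path in a fiber and a lift of a piece of $c$ to the disk just reached. Finitely many steps suffice, and we finish with a path in a fiber. Since $f|_V$ is a submersion, the paths in fibers can be tilted slightly to produce a smooth lift.
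\end{proof}

\subsection{Confining the definite locus}\label{confine}

For a homotopy $f_t$, write $Z=\{(p,t):p\in Z(f_t)\}$, a compact subset of $M\times I$.

\begin{lemma}\label{wall}
Let $Y\subset M$ be a smoothly embedded 3-simplex. There is a $C^0$-small change of the homotopy, supported in any given neighborhood of $Z_Y=Z\cap(Y\times I)$, after which $Z$ misses $Y\times I$.
\end{lemma}

\begin{proof}
Extend $Y$ slightly to a hypersurface $\{\rho=0\}$ with $d\rho\ne0$. The jets with $df|_{TY}=0$ have codimension 6, as do the jets of rank one whose Hessian on $K=\ker df$ has rank at most 1. Since $Y\times I$ has dimension 4, after a small perturbation neither kind occurs on it near $Z_Y$.

Thus at each critical point on $Y\times I$ near $Z_Y$, the map has rank one and $d\rho|_K\ne0$. Moreover, for exactly one unit covector $\xi$ annihilating $df$, the form $H_\xi$ has at least two positive eigenvalues. In particular, $H_\xi$ is positive on some vector of $K\cap TY$.

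Use a partition of unity to choose a vector field $b$ along the homotopy, supported near $Z_Y$, with $\xi(b)\ge0$ at these critical points and $\xi(b)>0$ on $Z_Y$. Replace $f_t$ by
\[
\exp_{f_t}\bigl(-\Lambda\,\rho^2\chi(\rho/\epsilon)\,b\bigr),
\]
where $\chi$ is a cutoff function equal to 1 near 0. Along $Y\times I$ the 1-jet is unchanged, and $H_\xi$ becomes $H_\xi-2\Lambda\,\xi(b)\,d\rho^2$. This form is still positive on a vector of $K\cap TY$. It takes a negative value wherever $H_\xi$ did, and also near $Z_Y$ if $\Lambda$ is large. By compactness one $\Lambda$ works everywhere. Finally, take $\epsilon$ small.
\end{proof}

Now let $f_0,f_1$ be homotopic indefinite maps. Small perturbations do not change their equivalence classes, so we may take them to be stable. Apply Lemma \ref{reservoir} to $f_1$ and its critical set, obtaining $X_1$. Perturb $f_0$ so that it is finite-to-one on $X_1$, as a generic map between surfaces is. Then apply the lemma to $f_0$, with $C$ the union of its critical set and $X_1$. This gives reservoirs $V_0$ for $f_0$ and $V_1$ for $f_1$ with disjoint closures. Fix $\delta$ that works for both and is less than the injectivity radius of $N$.

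Put $I_0=[0,\frac12]$ and $I_1=[\frac12,1]$. Choose a function $\tau:M\times I\to I$ that equals $i$ near $(M\times\{i\})\cup(\overline V_i\times I_i)$, for $i=0,1$. If $\phi_t$ is any homotopy from $f_0$ to $f_1$, then $f_t(p)=\phi_{\tau(p,t)}(p)$ is another, and $f_t=f_i$ near $\overline V_i$ for $t\in I_i$.

Triangulate $M$ so finely that every $f_t$ maps every simplex to a set of diameter less than $\delta/3$, and that simplices meeting $\overline V_i$ miss $Z(f_t)$ for $t\in I_i$. Apply Lemma \ref{wall} to the 3-simplices in turn. Since each change is supported near $Z$, it can be kept away from the 3-simplices already treated, from $t=0,1$, and from the simplices meeting $\overline V_i$ for $t\in I_i$. A last small perturbation, cut off near the sets $\overline V_i\times I_i$ where the maps are submersions, makes the homotopy a deformation.

Inside each 4-simplex choose a smooth closed ball that contains its part of $Z(f_t)$ for all $t$. Let $\mathcal B_i$ be the set of balls that miss $\overline V_i$. We have arranged the following for $t\in I_i$:
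\begin{itemize}
\item $f_t=f_i$ on $V_i$, so $V_i$ is a reservoir for $f_t$;
\item the disjoint balls of $\mathcal B_i$ cover $Z(f_t)$;
\item each ball has image of diameter less than $\delta/3$;
\item the critical set of $f_t$ has dimension at most one.
\end{itemize}

\subsection{Anchoring the balls}\label{anchors}

Fix $t\in I_i$, and write $f=f_t$ and $V=V_i$. For $B\in\mathcal B_i$, let $\Delta$ be the closed disk of radius $\delta/3$ about the image of the center of $B$. Thus $f(B)\subset\Int\Delta$.

\begin{df}
An \emph{anchor} of $B$ is a set $T=B\cup\gamma\cup\beta\cup D$, whose pieces are embedded and meet only as follows.
\begin{itemize}
\item $D=\Delta\times\{e\}$ is a disk in the interior of a box $\Delta_k\times D^2$ of $V$.
\item $\gamma:I\to M$ is an arc leaving $\partial B$ such that $c=f\circ\gamma$ is an immersion. It first meets $\partial\Delta$ at a time $s_0<1$, and does so transversely.
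\item $\beta:[s_0,1]\to V$ is a lift of $c$ that starts on $\partial D$ and initially runs in $\Delta_k\times\{e\}$. It ends at $\gamma(1)$, with a velocity different from that of $\gamma$.
\end{itemize}
A \emph{system} for $f$ is a family of disjoint anchors whose balls cover $Z(f)$.
\end{df}

Anchors exist, and a new one can be chosen to avoid the other balls of $\mathcal B_i$ and the arcs and disks of finitely many given anchors. To see this, choose $\gamma$ in general position in the connected complement of the balls, ending at a point of a box that does not lie over $\Delta$. It misses the critical set and the given arcs and disks, and $c$ is a generic immersion. Lift $c|_{[s_0,1]}$ backwards from $\gamma(1)$. The lift arrives in a box with $\Delta\subset\Int\Delta_k$. Choose $e$ so that $\Delta_k\times\{e\}$ misses $\gamma$ and the given arcs and disks, and adjust the lift to arrive in this sheet. The lift is an arc in the 3-manifold $c^*V$, in which everything to be avoided has dimension at most one. A small perturbation within fibers therefore gives $\beta$.

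Given an anchor, thicken $D\cup\beta$ to a disk $\Sigma\subset V$ on which $f$ is an immersion. Define $r=(f|_D)^{-1}\circ f$ on $B\cup\gamma([0,s_0])$, and $r(\gamma(s))=\beta(s)$ for $s\ge s_0$. By Lemma \ref{cell}, every neighborhood of $T$ contains a cell containing $T$. A system therefore determines a class $[f,\mathcal U]$, where $\mathcal U$ consists of disjoint cells around its anchors. Any two choices of $\mathcal U$ have a common refinement, so by Lemma \ref{nest} the class depends only on the system.

\begin{lemma}\label{independent}
All systems for $f_t$ determine the same class. For $t=\frac12$, this includes systems that use different reservoirs.
\end{lemma}

\begin{proof}
By Lemma \ref{nest}, anchors whose balls miss $Z(f)$ may be discarded. So we may assume that the two systems use the same balls, and for $t=\frac12$ these miss both reservoirs. By comparing each system with a third in general position, we may also assume that the two meet only in the balls, and that for each ball the two paths $c,c'$ leave $\Delta$ at different points.

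Let $T=B\cup\gamma\cup\beta\cup D$ and $T'=B\cup\gamma'\cup\beta'\cup D'$ be the two anchors of $B$. In the reservoir containing $D$, lift $c'|_{[s_0',1]}$ to an arc $\beta''$ that starts on $\partial D$. As above, we can make it otherwise disjoint from all the anchors and from the arcs $\beta''$ of the other balls. Thicken $D\cup\beta\cup\beta''$ to a disk $\Sigma$ on which $f$ is an immersion.

The map $f|_{T'}$ lifts to $\Sigma$: send $B$, $D'$ and $\gamma'([0,s_0'])$ into $D$, and send the rest of $\gamma'$ and all of $\beta'$ to $\beta''$. This lift extends to a thin regular neighborhood $B^+$ of $T'$, which is a 4-ball because $T'$ collapses to $B$. Apply Lemma \ref{cell} to $\Sigma$, $B^+$ and the part of $\gamma$ outside $B^+$. The result is a cell containing $T\cup T'$, and the cells obtained from different balls can be taken disjoint. This one family of cells computes the class of both systems.
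\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\kappa(t)$ be the class given by Lemma \ref{independent}. Using the empty system shows that $\kappa(0)$ and $\kappa(1)$ are the classes of $f_0$ and $f_1$. It remains to show that $\kappa$ is locally constant on each $I_i$.

Fix $t_0\in I_i$, a system with an anchor for every ball of $\mathcal B_i$, and cells around the anchors as constructed in Lemma \ref{cell}. Consider one such cell $U$. Its tube can be taken in $V_i$, where $f_t$ does not depend on $t\in I_i$. The rest of $U$ has compact closure, which is lifted into $\Int\Sigma$. So for $t\in I_i$ near $t_0$, the same $U$ is a cell for $f_t=\pi\circ g_t$, with $g_t$ depending smoothly on $t$. It contains an anchor for $f_t$: keep $\gamma$, and move $D$ and $\beta$ slightly within $\Sigma$. Hence these cells compute $\kappa(t)$ for all nearby $t$.

In each cell, let $g'$ be an indefinite map that equals $g_{t_0}$ outside a compact set containing $B$. Then $g'+g_t-g_{t_0}$ equals $g_t$ outside that set, and by openness it is indefinite for $t$ near $t_0$. Together with $f_t$ outside the cells, these maps form a homotopy of indefinite maps that represent $\kappa(t)$. Thus $\kappa(t)=\kappa(t_0)$.
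\end{proof}

\section{Extensions and questions}

\subsection{Manifolds with boundary}\label{boundary}

Suppose $M$ and $N$ are compact with boundary. Suppose also that the given homotopy satisfies $f_t^{-1}(\partial N)=\partial M$ and is, near $\partial M$, a submersion independent of $t$. Then Theorems \ref{T} and \ref{T2} hold relative to the boundary.

Indeed, remove from $N$ an open collar so thin that its preimage is a collar of $\partial M$ on which $f_t$ is a fixed submersion, and call the remainder $N_0$. Then $f_t^{-1}(N_0)$ is connected and contains all critical points in its interior, and this persists under small perturbations. In the definition of a reservoir and in Lemma \ref{reservoir}, consider only paths, leaves and points lying over $N_0$. In Section \ref{confine}, keep only the balls that meet $Z(f_t)$ for some $t$. In Section \ref{anchors}, choose the arcs $\gamma$ in the interior of $f_t^{-1}(N_0)$. The rest of the proof is unchanged, and every modification is supported in the interior of $M$.

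\subsection{Connected fibers}

Gay and Kirby \cite{GK} show that the homotopy can be chosen to have connected fibers when its ends do. The argument above gives no control on the fibers. Can Proposition \ref{model} be refined to recover their result?

\subsection{More parameters}

Theorem \ref{T2} says that the inclusion of the indefinite maps into all smooth maps $M\to N$ is injective on path components. Lemma \ref{estimate} holds uniformly in compact families, but Lemma \ref{prepare} treats one map at a time. What does the inclusion do on higher homotopy groups?

\end{document}
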